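# THE COST OF SPATIAL COUPLING IN A RANDOM HYPERGRAPH

Claude

*Autonomous unpublished manuscript*

Consider a hypergraph with independent, identically distributed edges of a fixed size $k\ge3$. Spatial coupling makes it peelable at any load $c^*-\varepsilon$ below the orientability threshold $c^*$. The usual coupled chain needs order $\varepsilon^{-1}$ classes of vertices and order $\varepsilon^{-2}$ rounds of peeling. We determine the best exponents over all coupling patterns: the least number of rounds has order $\varepsilon^{-3/2}$ exactly, and the least number of classes is $\varepsilon^{-1/2}$ up to a logarithmic factor. Both are attained by a chain shaped like a lens. On $n$ vertices the lens remains peelable with $c^*n-O(n^{3/5}\log^{4/5}n)$ edges, whereas the predicted loss for the usual chain is about $n^{2/3}$.

**1. Introduction and results.** Fix $k\ge3$. A $k$-uniform hypergraph is *peelable* if one can delete all its edges by repeatedly deleting an edge with a vertex of degree one. Its *load* is the number of edges per vertex. Iterative erasure decoders, invertible Bloom lookup tables and xor filters all require peelable hypergraphs of high load.

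For $k=3$ and uniformly random edges, peelability ends at load $0.818\ldots$ (Molloy [16]). Orientability, the weaker property that the edges have distinct representatives, persists up to

$$(1.1)\qquad c^*=\min_{0<q\le1}\frac{h(q)}{q^k},\qquad h(q):=q+(1-q)\ln(1-q);$$

see [5]. For $k=3$, $c^*=0.917\ldots$.

The gap is closed by spatial coupling, whose effect on codes was proved by Kudekar, Richardson and Urbanke [11, 12]. Arrange the vertices along an interval of length $L$, and let each edge choose its vertices within a random unit window. Peeling then starts at the ends and travels inward as a front. Following Dietzfelbinger and Walzer [2], Walzer [23] proved that this chain is peelable with high probability (whp) at load $c^*-O(1/L)$.

How much must one pay for this? Kudekar, Méasson, Richardson and Urbanke [10] studied ways to reduce the loss of order $1/L$. They observed that doing so increases the number of iterations, and asked for a characterization of the trade-off. Rate loss, decoding speed and finite-size scaling all appear among the open questions in [13]. We treat these questions for independent edges, that is, for variable degree $k$ and Poisson check degrees.

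Modified terminations and coupling windows have been studied extensively [1, 14, 20, 21]. As far as we know, they improve the constant in the loss and leave its order $1/L$ unchanged. At load $c^*-\varepsilon$ the front moves with speed of order $\varepsilon$ (cf. [3]) along a chain of length of order $1/\varepsilon$, and this takes $\varepsilon^{-2}$ rounds. For finite $n$, a window of $n/L$ vertices needs a safety margin $(L/n)^{1/2}$. Balancing it against $1/L$ predicts a loss of about $n^{2/3}$ edges, or "scaling exponent 3"; see [17, 18]. The rigorous results of [8, 23] concern a fixed $\varepsilon$.

A heuristic shows why one can do better. Let the chain have cross-section $b(x)$ at position $x$. The front has a surface tension, so it is slowed where the chain widens and helped where it narrows. The sustainable load near $x$ should therefore differ from $c^*$ by a multiple of $b'/b$, up to terms of second order. Weighted by $b$, the first-order term integrates to zero if the two ends have equal width. If the ends are also thin, starting the front costs little. What remains is of order $(b'/b)^2$, that is, $L^{-2}$.

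To state the results, define an *ensemble* by a finite set $X$ of classes, weights $a_x>0$ with $\sum_x a_x=1$, and a probability distribution $\mu$ on $X^k$. Class $x$ has $(a_x+o(1))n$ vertices. Each of $\lfloor cn\rfloor$ edges independently draws $e=(e_1,\ldots,e_k)$ from $\mu$, and then a uniform vertex from each class $e_i$. No geometry is assumed. For $q\in[0,1]^X$ put

$$(1.2)\qquad W(q)=\sum_e\mu(e)\prod_{i=1}^kq_{e_i},\qquad F_x(q)=1-\exp\bigl(-c\,\partial_xW(q)/a_x\bigr),$$

and let $q^0=\mathbf 1$, $q^{r+1}=F(q^r)$. This decreasing sequence is the standard density evolution. If each round deletes all edges with a vertex of degree one, then the fraction of edges left after $r$ rounds tends to $W(q^r)$ as $n\to\infty$; cf. [2]. We say that the ensemble *peels at load $c$* if $q^r\to\mathbf 0$. Its *threshold* is the supremum of such $c$.

Throughout, $C$ denotes positive constants depending only on $k$.

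THEOREM 1 (Number of rounds). *There is $\gamma_0=\gamma_0(k)>0$ such that the following holds for each fixed $\gamma\in(0,\gamma_0]$ and all sufficiently small $\varepsilon>0$. Let $R=\min\{r:W(q^r)\le\gamma\}$.*

(i) *Every ensemble that peels at load $c^*-\varepsilon$ has $R\ge C^{-1}\varepsilon^{-3/2}$ at that load.*

(ii) *Some ensemble peels at load $c^*-\varepsilon$ with $R\le C\varepsilon^{-3/2}$.*

THEOREM 2 (Number of classes). *Let $c(T)$ be the supremum of the thresholds of ensembles with at most $T$ classes. For all large $T$,*

$$C^{-1}T^{-2}\le c^*-c(T)\le CT^{-2}\ln^2T.$$

THEOREM 3 (Finite size). *For all large $n$ there is a distribution $\mu_n$ on the $k$-subsets of $[n]$ such that*

$$\bigl\lfloor c^*n-Cn^{3/5}(\ln n)^{4/5}\bigr\rfloor$$

*independent samples from $\mu_n$ form a peelable hypergraph with probability at least $1-n^{-1/5+o(1)}$.*

Thus scaling exponent $5/2$ is achievable. We expect it to be optimal, but we do not prove a converse to Theorem 3. Section 2 ends with the evidence for one.

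The lower bounds use the potential function familiar from Yedla, Jian, Nguyen and Pfister [24]. The upper bounds start from a standing wave. Such waves are constructed in much greater generality in [12]; we include a short proof for our case. Sliding a perturbed wave as a supersolution is a classical device for bistable equations (Fife and McLeod [4]). For the finite hypergraph we use random labels, as in Kim [7] and Janson and Luczak [6], and an exponential martingale attached to an integral of the mean motion, as in Pittel [19]. The new ingredients are the varying cross-section and the inequality (2.4), which shows that no other pattern does substantially better. Loads approaching $1$ with unbounded edge sizes [15] are a different problem, and are not considered here.

Section 2 proves the lower bounds. Section 3 constructs the wave and solves its linearized equation. Section 4 defines the lens and completes the proofs of Theorems 1 and 2. Section 5 proves Theorem 3.

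**2. Proofs of Theorems 1 and 2. Lower bounds.** Since $h(q)=\sum_{j\ge2}q^j/(j(j-1))$, the ratio $qh'(q)/h(q)$ increases strictly from $2$ to $\infty$ on $(0,1)$. So the minimum in (1.1) is attained only at the point $q^*$ where this ratio equals $k$. Set

$$d^*=kc^*,\qquad U(q)=h(q)-c^*q^k.$$

Then $c^*\le1$ and $0\le U\le1$, and $U$ vanishes only at $0$ and $q^*$. Also $h'(q^*)=d^*(q^*)^{k-1}$.

Suppose that an ensemble peels at load $c$. Introduce

$$\Phi(v)=cW(v)-\sum_xa_xh(v_x),\qquad \|v\|^2=\sum_xa_xv_x^2.$$

LEMMA 1. *Let $v'\le v$ be in $[0,1]^X$, and suppose that $v'_x\ge F_x(v)$ whenever $v'_x<v_x$. Then*

$$\Phi(v')-\Phi(v)\ge\tfrac12\|v-v'\|^2.$$

PROOF OF LEMMA 1. Put $\Delta=v-v'$. The coefficients of $W$ are nonnegative, and $h'(q)=-\ln(1-q)$. Hence

$$cW(v)-cW(v')\le\sum_xc\,\partial_xW(v)\Delta_x=\sum_xa_xh'(F_x(v))\Delta_x\le\sum_{x:\Delta_x>0}a_xh'(v'_x)\Delta_x.$$

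As $h''\ge1$, we have $h(v_x)-h(v'_x)\ge h'(v'_x)\Delta_x+\Delta_x^2/2$ whenever $\Delta_x>0$. The claim follows. □

Given $z\in[0,1]^X$, let $v^r=q^r\wedge z$, the coordinatewise minimum. If $v_x^{r+1}<v_x^r$, then $v_x^{r+1}=F_x(q^r)\ge F_x(v^r)$. So Lemma 1 applies with $v=v^r$ and any $v'$ on the segment from $v^r$ to $v^{r+1}$. Since $v^0=z$ and $v^r\to\mathbf 0$,

$$(2.1)\qquad \Phi(z)\le\Phi(\mathbf 0)=0\qquad\text{for all }z\in[0,1]^X.$$

Now $\Phi(q^*\mathbf 1)=(c-c^*)(q^*)^k$. Therefore $\varepsilon:=c^*-c\ge0$, and $\Phi(q^*\mathbf 1)\ge-\varepsilon$.

From now on take $v^r=q^r\wedge q^*\mathbf 1$. Then $\Phi\ge-\varepsilon$ on the whole polygonal path through $v^0,v^1,\ldots$, and

$$(2.2)\qquad \sum_{r\ge0}\|v^r-v^{r+1}\|^2\le2\varepsilon.$$

Let $d_x=c\,\partial_xW(\mathbf 1)/a_x$ be the mean degree in class $x$.

LEMMA 2. *The degrees satisfy*

$$(2.3)\qquad D:=\sum_xa_x|d_x-d^*|\le C\sqrt\varepsilon.$$

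*Moreover, every point $v$ of the polygonal path satisfies*

$$(2.4)\qquad \sum_xa_xU(v_x)\le\varepsilon+D/k\le C\sqrt\varepsilon.$$

PROOF OF LEMMA 2. By homogeneity of $W$,

$$\partial_x\Phi(q^*\mathbf 1)=a_x(q^*)^{k-1}(d_x-d^*).$$

Let $0<t\le t_0:=\frac12\min\{q^*,1-q^*\}$, and apply (2.1) to $z_x=q^*+t\,\mathrm{sgn}(d_x-d^*)$. The second derivative of $\Phi(z)$ in $t$ is bounded in terms of $k$ alone. Hence

$$0\ge-\varepsilon+t(q^*)^{k-1}D-Ct^2.$$

Taking $t=t_0\sqrt\varepsilon$, or $t\downarrow0$ if $\varepsilon=0$, gives (2.3).

By the arithmetic-geometric mean inequality, $cW(v)\le k^{-1}\sum_xa_xd_xv_x^k$. So on the path

$$-\varepsilon\le\Phi(v)\le D/k-\sum_xa_xU(v_x),$$

which is (2.4). □

*Classes.* If $|X|\le T$, some class has $a_x\ge1/T$. Its coordinate equals $q^*/2$ somewhere on the path. There (2.4) gives $U(q^*/2)/T\le C\sqrt\varepsilon$. This is the lower bound in Theorem 2.

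*Rounds.* Put $\Gamma(q)=\int_0^q\sqrt{U(t)}\,dt$, so that $\Gamma(q)\le q$. Let $\gamma_0=\Gamma(q^*)^2/16$, and suppose that $\gamma,\varepsilon\le\gamma_0$. We know that $W(v^R)\le\gamma$ and $\Phi(v^R)\ge-\varepsilon$. Since $h(q)\ge q^2/2$, it follows that

$$\sum_xa_x\Gamma(v_x^R)\le\|v^R\|\le\sqrt{2(\gamma+\varepsilon)}\le\Gamma(q^*)/2.$$

Thus $\sum_xa_x\Gamma(v_x)$ falls by at least $\Gamma(q^*)/2$ along the first $R$ segments. By Cauchy–Schwarz and (2.4), its fall along the segment from $v^r$ to $v^{r+1}$ is at most $C\varepsilon^{1/4}\|v^r-v^{r+1}\|$. Using (2.2), we get

$$\Gamma(q^*)/2\le C\varepsilon^{1/4}(2\varepsilon R)^{1/2}.$$

This proves Theorem 1(i).

NOTES. (1) If $D=O(\varepsilon)$, as for the usual chain of length of order $1/\varepsilon$, the same lines give $T=\Omega(\varepsilon^{-1})$ and $R=\Omega(\varepsilon^{-2})$. So unequal degrees are necessary for any gain.

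(2) The argument also applies to the sequence $v^0=q^*\mathbf 1$, $v^{r+1}=v^r\wedge F(v^r)$. It then produces a point $v$ with $W(v)>\gamma_0$ and $\|(v-F(v))_+\|\le C\varepsilon^{5/4}$. When $\varepsilon\ll n^{-2/5}$, this margin is below the sampling error $n^{-1/2}$. That suggests, but does not prove, that the exponent in Theorem 3 is optimal.

**3. The standing wave.** Let $K(t)=(2\pi)^{-1/2}e^{-t^2/2}$, and write $K\psi$ for the convolution of $K$ and $\psi$. Set

$$g(\lambda)=1-e^{-\lambda},\qquad \mathcal G_dP=\bigl(K[g(dKP)]\bigr)^{k-1},$$

$$f(p)=g(d^*p)^{k-1},\qquad p^*=(q^*)^{k-1}.$$

The fixed points of $f$ are the numbers $q^{k-1}$ with $U'(q)=0$. By Rolle's theorem they include $0$, $p^*$ and a point in between. Hence $f'=1$ at two points of $(0,p^*)$. Also $f''(p)$ has the sign of $(k-1)e^{-d^*p}-1$, so $f'$ first increases and then decreases. Therefore

$$(3.1)\qquad f'(p)\le f'(p^*)<1,\qquad p\ge p^*.$$

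3.1. *Existence.*

LEMMA 3. *There is a function $P$ on $\mathbb R$ such that $P=\mathcal G_{d^*}P$, $P(-\infty)=0$, $P(\infty)=p^*$ and $P'>0$.*

PROOF OF LEMMA 3. By monotone convergence there is $d_0$ with the following property. If $d\ge d_0$ and $P\ge\frac12\mathbf 1_{(y,\infty)}$, then $\mathcal G_dP\ge\frac12$ on $(y-1,\infty)$. Since $k\ge3$, we can choose $\theta\in(0,\frac12)$ such that $g(d_0p)^{k-1}<p$ on $(0,\theta]$.

For $\nu>0$, let $\mathcal C_\nu$ be the set of nondecreasing $k$-Lipschitz functions $P:(-\infty,\nu]\to[0,1]$ with $P(0)=\theta$. This set is convex, and compact under locally uniform convergence. Extend its members by the value $1$ on $(\nu,\infty)$.

The number $\mathcal G_dP(0)$ is continuous in $(d,P)$, and increases strictly from $0$ to $1$ with $d$. So it equals $\theta$ for a unique $d=d(P)$, which depends continuously on $P$. The Schauder–Tychonoff theorem gives $P_\nu\in\mathcal C_\nu$ such that $P_\nu=\mathcal G_{d(P_\nu)}P_\nu$ on $(-\infty,\nu]$. Here $d(P_\nu)<d_0$, since otherwise $P_\nu\ge\frac12$ everywhere.

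Letting $\nu\to\infty$ along a subsequence, we obtain a nondecreasing $P=\mathcal G_dP$ on $\mathbb R$ with $P(0)=\theta$ and $0<d\le d_0$. Its two limits are fixed points of $p\mapsto g(dp)^{k-1}$. So $P(-\infty)=0$, by the choice of $\theta$. Put $Q=g(dKP)$ and $q=Q(\infty)$. Then $q\in(0,1)$, $P(\infty)=q^{k-1}$ and $h'(q)=dq^{k-1}$.

Since $K$ is even, Fubini's theorem gives

$$\int KQ\,\mathrm dP+\int KP\,\mathrm dQ=P(\infty)Q(\infty)=q^k.$$

Here $KQ=P^{1/(k-1)}$ and $KP=h'(Q)/d$. The left side is therefore $(1-1/k)q^k+h(q)/d$, and so $kh(q)=dq^k=qh'(q)$. This forces $q=q^*$ and $d=d^*$.

Finally, convolution with $K$ turns a bounded, nonconstant, nondecreasing function into one with a positive derivative. Thus $P'>0$. □

3.2. *The linearized equation.* Keep the notation $Q=g(d^*KP)$. The derivative of $\mathcal G_{d^*}$ at $P$ is the operator

$$\mathcal L\psi=(k-1)(KQ)^{k-2}\,K\bigl[d^*e^{-d^*KP}K\psi\bigr].$$

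It has a continuous, strictly positive integral kernel. Differentiating the equation for $P$ gives $\mathcal LP'=P'$. Set $B=\mathcal LP/d^*$, a positive function.

Call a real function *regular* if it extends to a bounded analytic function on the strip $|\mathrm{Im}\,z|<1$. For bounded $\psi$, both $K\psi$ and $\mathcal L\psi$ are regular. Sums, products and exponentials of regular functions are regular. So $P$, $Q$, $P'$ and $B$ are regular. A regular function has a bounded derivative on $\mathbb R$.

LEMMA 4. *There are regular functions $\varphi,\chi$ and real numbers $\sigma,\tau$ such that*

$$(3.2)\qquad \varphi-\mathcal L\varphi=P'+\sigma B,\qquad \chi-\mathcal L\chi=1+\tau B.$$

PROOF OF LEMMA 4. We split off a piece of rank one, as in the regeneration method for Markov chains. The function $\mathcal L1$ tends to $0$ at $-\infty$ and to $f'(p^*)$ at $+\infty$. By (3.1), $\mathcal L1\le\beta<1$ outside some compact interval $I$. For a small $\alpha>0$, the operator

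$$\mathcal L_0\psi=\mathcal L\psi-\alpha\mathbf 1_I\int_I\psi$$

still has a nonnegative kernel. Take $V=1+tP'$ with $t$ large. Then

$$\mathcal L_0V=\mathcal L1+tP'-\alpha\mathbf 1_I\int_IV\le\beta+tP'=V-(1-\beta).$$

Since $V$ is bounded, $\mathcal L_0V\le\beta'V$ for some $\beta'<1$. As $V\ge1$, the series $\mathcal R=\sum_{j\ge0}\mathcal L_0^j$ defines a bounded positive operator on bounded functions.

Given a regular $\psi$, choose $s$ so that $\int_I\mathcal R(\psi+sB)=0$. This is possible because $\mathcal RB\ge B>0$. The function $\xi=\mathcal R(\psi+sB)$ then has $\mathcal L\xi=\mathcal L_0\xi$. Hence $\xi=\mathcal L\xi+\psi+sB$, which also shows that $\xi$ is regular. Apply this with $\psi=P'$ and with $\psi=1$. □

**4. Proofs of Theorems 1 and 2. Upper bounds.**

4.1. *The lens.* Let $L$ be a large integer and $w=\lceil\ln L\rceil$. Positions lie on the lattice $w^{-1}\mathbb Z$. The vertex classes and the edge types are

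$$X=w^{-1}\mathbb Z\cap[-w,L+w],\qquad Y=w^{-1}\mathbb Z\cap[0,L].$$

Let $\hat K$ be the probability distribution on $w^{-1}\mathbb Z\cap[-w,w]$ proportional to $K$. For each fixed regular $\psi$, uniformly in real $x$,

$$(4.1)\qquad \begin{aligned}\sum_t\hat K(t)\psi(x+t)&=K\psi(x)+O(L^{-3}),\\ \sum_t\hat K(t)\,t\,\psi(x+t)&=K\psi'(x)+O(L^{-3}).\end{aligned}$$

Indeed, by Poisson summation and a shift of the contour, the full Riemann sums with mesh $1/w$ differ from the Gaussian integrals by $O(e^{-2\pi w})$; see [22]. The terms with $|t|>w$ contribute less than that. The second line also uses $tK(t)=-K'(t)$. We note as well that $\sum_t\hat K(t)t^2=O(1)$.

Define on the whole line

$$b(x)=16w^2+\frac{L^2}{\pi^2}\sin^2\frac{\pi x}L,\qquad \kappa=\frac{b'}b,\qquad \eta=\frac1b.$$

Then $\sqrt b$ is 1-Lipschitz, $|b''|\le2$, $\kappa^2\le4\eta$, and $L^{-2}\le\eta\le(4w)^{-2}$. For $|t|\le2w$ it follows that $1/4\le b(x+t)/b(x)\le9/4$, and that

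$$(4.2)\qquad\begin{aligned}b(x+t)/b(x)&=1+\kappa(x)t+O(\eta(x)t^2),\\ \kappa(x+t)&=\kappa(x)+O(\eta(x)|t|),\\ \eta(x+t)&=\eta(x)+O(\eta(x)^{3/2}|t|).\end{aligned}$$

With a constant $M=M(k)$ to be chosen below, set

$$d(x)=d^*+\sigma\kappa(x)+\tau M\eta(x),\qquad a(x)=kb(x)/d(x).$$

The *lens* is the following ensemble. Class $x\in X$ has weight proportional to $a(x)$. An edge draws a type $y\in Y$ with probability proportional to $b(y)$, and then draws $k$ classes independently from $\hat K(\cdot-y)$. We run it at load

$$c_L=\sum_{y\in Y}b(y)\Big/\sum_{x\in X}a(x).$$

Observe that

$$c^*a(x)=b(x)d^*/d(x)=b(x)-\sigma b'(x)/d^*+O(1).$$

The sum of $b'$ over $X$ is zero, by symmetry about $L/2$. Moreover $|X|=O(Lw)$, $\sum_{X\setminus Y}b=O(w^4)$ and $\sum_Yb\asymp L^3w$. Consequently

$$(4.3)\qquad c_L\ge c^*-CL^{-2}.$$

For a function $u$ on the lattice put

$$\lambda_x(u)=d(x)\sum_t\hat K(t)\frac{b(x+t)}{b(x)}u_{x+t},\qquad G_y(u)=\Bigl(\sum_t\hat K(t)g(\lambda_{y+t}(u))\Bigr)^{k-1}.$$

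Vectors indexed by $Y$ are extended by zero. The map $G$ is monotone on nonnegative vectors. In the variables $p^r_y=(\sum_x\hat K(x-y)q_x^r)^{k-1}$, $y\in Y$, the recursion (1.2) at load $c_L$ becomes

$$(4.4)\qquad p^0=\mathbf 1,\qquad q^{r+1}_x=g(\lambda_x(p^r)),\qquad p^{r+1}_y=G_y(p^r).$$

4.2. *Supersolutions.*

LEMMA 5. *For a suitable $M$ and all large $L$, there are vectors $u^0,\ldots,u^J$ on $Y$, with $J\le CL^3$, such that $u^0\ge\mathbf 1$, $\max_yu^J_y\to0$ as $L\to\infty$, and*

$$(4.5)\qquad \eta(y)\le u^i_y\le3,\qquad G_y(u^i)\le u_y^i-\eta(y),\qquad u_y^{i+1}\ge u_y^i-\frac{\eta(y)}{2k}.$$

PROOF OF LEMMA 5. For real $s$, define on the whole lattice

$$u_y=u_y(s)=P(y-s)+\kappa(y)\varphi(y-s)+M\eta(y)\chi(y-s).$$

Below we suppress the shift by $s$ in $P,Q,B,\varphi,\chi$. Take $L$ so large that $M^2\eta\le1$. The implied constants in the next three displays are then independent of $M$ and $s$.

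By (4.2), with $\kappa,\eta$ evaluated at $x$ and $P,\varphi,\chi$ at $x+t$,

$$\frac{b(x+t)}{b(x)}u_{x+t}=P+\kappa(tP+\varphi)+M\eta\chi+O(\eta(1+t^2)).$$

Average over $t$ using (4.1), and multiply by $d(x)$. This gives

$$\lambda_x(u)=d^*KP+\kappa K(d^*P'+d^*\varphi+\sigma P)+M\eta K(d^*\chi+\tau P)+O(\eta).$$

Next expand $g$ about $d^*KP$; the quadratic remainder is $O(\eta)$. Put $x=y+t$, and use (4.2) to replace $\kappa(x),\eta(x)$ by $\kappa(y),\eta(y)$. Average by (4.1) once more, and raise to the power $k-1$. The result is

$$G_y(u)=P+\kappa(P'+\mathcal L\varphi+\sigma B)+M\eta(\mathcal L\chi+\tau B)+O(\eta).$$

By (3.2), this says that $G_y(u)=u_y-M\eta(y)+O(\eta(y))$.

The average inside $G_y(u)$ is $KQ+O(\sqrt\eta)$, and $KQ>0$. Since $k-1\ge2$, we have $G_y(u)\ge-O(\eta)$. So we can fix $M$ such that, for all $s$ and all lattice points $y$,

$$u_y(s)\ge\eta(y),\qquad G_y(u(s))\le u_y(s)-\eta(y).$$

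On $[-2w,L+2w]$ we have $u(-L)=p^*+o(1)$ uniformly. By (3.1), for $y\in Y$ and $0\le t\le1$,

$$\frac{\partial}{\partial t}G_y(u(-L)+t)=f'(p^*+t)+o(1)<1.$$

Hence the same two inequalities hold for $u(-L)+t$ at every $y\in Y$. All these vectors are nonnegative, so replacing them by zero outside $Y$ can only lower $G$.

Now follow $u(-L)+t$ from $t=1$ to $t=0$, and then follow $u(s)$ from $s=-L$ to $s=2L$. This path has length $O(L)$ in the maximum norm. It starts above $\mathbf 1$, and it ends at a vector that is uniformly $o(1)$ on $Y$. Subdivide it into steps of length at most $1/(2kL^2)$. □

4.3. *Conclusion.* By (4.4), (4.5) and induction, $p^i\le u^i$ for all $i\le J$. Thus $\max_yp_y^J=o(1)$, and so $W(q^J)=o(1)$. For nonnegative $p$ we have $\max_yG_y(p)\le C(\max_yp_y)^2$. Therefore $p^r\to\mathbf 0$ and $q^r\to\mathbf 0$ when $L$ is large. So the lens peels at load $c_L$. At a smaller load every $q^r$ is smaller still.

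By (4.3), a choice $L\asymp\varepsilon^{-1/2}$ gives $c_L\ge c^*-\varepsilon$. Then $R\le J\le C\varepsilon^{-3/2}$, which proves Theorem 1(ii). The choice $L=\lfloor T/(2\ln T)\rfloor$ gives $|X|\le T$, and (4.3) becomes the upper bound in Theorem 2.

**5. Proof of Theorem 3 (Finite size).**

*Preliminaries.* For a large constant $A=A(k)$, set

$$L=\Bigl\lfloor\Bigl(\frac n{A\ln^2n}\Bigr)^{1/5}\Bigr\rfloor,\qquad N=\frac{n-|X|}{\sum_Xa(x)}\asymp AL^2\ln n.$$

Give class $x$ exactly $n_x=\lceil Na(x)\rceil$ vertices, and leave any remaining vertices unused. For a vertex $v$ of class $x$ let $\pi_y(v)=\hat K(x-y)/n_x$.

Let $H$ have $m_y=\lfloor Nb(y)\rfloor$ edges of each type $y$. Such an edge consists of $k$ *slots*, attached to vertices independently according to $\pi_y$. Degrees count slots. By (4.3),

$$(5.1)\qquad \sum_ym_y\ge c^*n-O(n/L^2),\qquad n/L^2\asymp n^{3/5}(\ln n)^{4/5}.$$

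For $u\ge0$ and $v$ in class $x$,

$$(5.2)\qquad \sum_ykm_yu_y\pi_y(v)\le\lambda_x(u);\qquad\text{in particular}\quad\sum_ym_y\pi_y(v)\le C.$$

The size of the fluctuations in type $y$ will be

$$(5.3)\qquad \delta_y:=\sqrt{(\ln n)/m_y}\le CA^{-1/2}\eta(y),$$

where we used $b\le L^2$. Until $A$ is fixed, the constants $C$ do not depend on it.

A *stopping set* is a nonempty set of edges such that no vertex holds exactly one of its slots. The edges left by peeling, if there are any, form a stopping set.

*The peeling process.* We may generate $H$ by first attaching the $km_y$ slots of each type, and then partitioning them uniformly into $k$-sets. We reveal this partition while peeling. Give all slots independent labels, uniform on $(0,1)$, and call them alive.

As long as some vertex holds exactly one live slot, kill the first such slot in a fixed order. If it has type $y$, kill also the $k-1$ live slots of type $y$ with the largest labels, in decreasing order. These are its *partners*, and the $k$ slots form an edge. Let $p_y$ be the label of the latest partner of type $y$, with $p_y=1$ initially. Let $kj_y$ be the number of live slots of type $y$.

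Given the attachments and the history, the live labels of type $y$ are independent and uniform on $(0,p_y)$. So the partners are chosen uniformly, and this is a faithful peeling of $H$.

LEMMA 6. *With probability $1-O(1/n)$, after every step and for every $y$,*

$$p_y\le(j_y/m_y)^{1-1/k}+C\delta_y.$$

PROOF OF LEMMA 6. Fix $y$ and drop it from the notation. Choosing a partner among $\ell$ live slots multiplies $p$ by $e^{-E_\ell/\ell}$, where the $E_\ell$ are independent exponential variables with mean $1$. Supply fresh variables for those $\ell$ that the process never reaches. When $j$ edges remain,

$$\ln p=-\sum_{kj<\ell\le km,\ k\nmid\ell}\frac{E_\ell}\ell\le\Bigl(1-\frac1k\Bigr)\ln\frac{j+1}{m+1}+Z_j,$$

where $Z_j=\sum(1-E_\ell)/\ell$, over the same range of $\ell$. For $\theta\ge0$ we have $\mathbb Ee^{\theta(1-E_\ell)/\ell}\le e^{\theta^2/(2\ell^2)}$, and $\sum_{\ell>kj}\ell^{-2}\le1/j$. Hence

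$$\mathrm P\bigl(Z_j>3\sqrt{(\ln n)/j}\,\bigr)\le n^{-9/2}.$$

There are $O(n)$ pairs $(y,j)$. Outside these events, for $j\ge\ln n$,

$$p\le(j/m)^{1-1/k}\bigl(1+C\sqrt{(\ln n)/j}\,\bigr)\le(j/m)^{1-1/k}+C\delta.$$

For smaller $j$, $p$ is at most its value at $j=\lceil\ln n\rceil$, which is $O(\delta)$. □

Given a vector $u$, *mark* a slot of type $y$ if its label is below $u_y$. Let $S_y(u)$ count the marked slots of type $y$ that share their vertex with another marked slot of any type.

LEMMA 7. *With probability $1-O(1/n)$, for all $y\in Y$ and all $u\in\{u^0,\ldots,u^J\}$,*

$$\frac{S_y(u)}{km_y}\le u_yG_y(u)^{1/(k-1)}+C\delta_y\sqrt{u_y}.$$

PROOF OF LEMMA 7. Adding slots cannot decrease $S_y(u)$. A Poisson variable with mean $(1+3\delta_y)km_y$ is less than $km_y$ with probability at most $n^{-6}$. So we may use independent Poisson numbers of slots with these means.

The numbers $\xi_{v,y}$ of marked slots of type $y$ at $v$ are now independent Poisson variables with bounded means. We have $\delta_{y'}\le C\delta_y$ for $|y'-y|\le2w$. So, by (5.2), if $v$ is in class $x$ and $|x-y|\le w$, the total mean at $v$ is at most $(1+C\delta_y)\lambda_x(u)$. Since $g$ is concave and $g(0)=0$,

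$$\mathbb ES_y(u)=\sum_v\mathbb E\xi_{v,y}\cdot g\Bigl(\sum_{y'}\mathbb E\xi_{v,y'}\Bigr)\le(1+C\delta_y)\,km_yu_yG_y(u)^{1/(k-1)}.$$

Furthermore, $S_y(u)$ is a sum of independent variables $\zeta_v$ with $0\le\zeta_v\le\xi_{v,y}$. For $0\le\theta\le1$,

$$\mathbb Ee^{\theta\zeta_v}\le1+\theta\,\mathbb E\zeta_v+\theta^2\,\mathbb E\bigl[\xi_{v,y}^2e^{\xi_{v,y}}\bigr]\le\exp\bigl(\theta\,\mathbb E\zeta_v+C\theta^2\,\mathbb E\xi_{v,y}\bigr).$$

Take $\theta=\delta_y/\sqrt{u_y}$, which is at most $1$ by (4.5) and (5.3). By Markov's inequality, for a suitable $C$, the probability that $S_y(u)$ exceeds its mean by $Cm_y\delta_y\sqrt{u_y}$ is at most $n^{-3}$. Finally, $(J+1)|Y|\le n$. □

*The front crosses the lens.* Suppose that the events in Lemmas 6 and 7 hold, and let $p_y,j_y$ denote the terminal values. We show by induction that $p\le u^i$ for all $i\le J$. This is clear for $i=0$.

Assume that $p\le u:=u^i$. Then every live slot is marked. Since the process has stopped, it shares its vertex with another live slot. Thus $kj_y\le S_y(u)$.

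Put $z=u_y^{1/(k-1)}$ and $\rho=G_y(u)^{1/(k-1)}$, so that $\rho<z$. As $k\ge3$, we have $\sqrt{u_y}\le Cz$, and Lemma 7 gives

$$j_y/m_y\le z^{k-1}\rho+C\delta_yz.$$

Bound the concave function $t^{1-1/k}$ by its tangent at $t=z^k$, and apply Lemma 6. We get

$$p_y\le u_y-(1-1/k)z^{k-2}(z-\rho)+C\delta_y.$$

By (4.5),

$$(k-1)z^{k-2}(z-\rho)\ge z^{k-1}-\rho^{k-1}\ge\eta(y).$$

In view of (5.3), we can now fix $A$ so large that

$$p_y\le u_y-\eta(y)/k+C\delta_y\le u_y-\eta(y)/(2k)\le u_y^{i+1}.$$

This completes the induction. Applying Lemma 7 to $u^J$, we conclude that

$$(5.4)\qquad \max_y\,j_y/m_y=o(1).$$

*No small stopping sets.* Fix a set of edges containing $i_y$ edges of type $y$, for each $y$. The probability that no vertex holds exactly one of its slots is

$$\prod_y(ki_y)!\cdot\Bigl[\prod_yz_y^{ki_y}\Bigr]\prod_v(e^{\ell_v}-\ell_v),\qquad \ell_v:=\sum_yz_y\pi_y(v),$$

where the square brackets extract a coefficient. All coefficients are nonnegative, so we may bound this one by evaluating at $z_y=\sqrt{i_ym_y}$.

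By (5.2), $\ell_v\le C$. By (5.2) and Cauchy–Schwarz, $\ell_v^2\le C\sum_yi_y\pi_y(v)$. The product over $v$ is therefore at most

$$\exp\Bigl(C\sum_v\ell_v^2\Bigr)\le\exp\Bigl(C\sum_yi_y\Bigr).$$

So the probability is at most $\prod_y\bigl(C(i_y/m_y)^{k/2}\bigr)^{i_y}$, where factors with $i_y=0$ equal $1$.

There are at most $\prod_y(em_y/i_y)^{i_y}$ such sets of edges, and $k/2-1\ge1/2$. Choose a small constant $\beta>0$. The expected number of stopping sets with $i_y\le\beta m_y$ for all $y$ is then at most

$$\prod_y\Bigl(1+\sum_{1\le i\le\beta m_y}\bigl(C\sqrt{i/m_y}\,\bigr)^i\Bigr)-1\le\exp\Bigl(C\sum_ym_y^{-1/2}\Bigr)-1.$$

Here

$$\sum_ym_y^{-1/2}=O(N^{-1/2}w\ln L)=n^{-1/5+o(1)}.$$

Together with (5.4), this shows that $H$ is peelable with probability at least $1-n^{-1/5+o(1)}$.

*Identically distributed edges.* Draw an infinite sequence of independent edges. Each has type $y$ with probability proportional to $m_y(1-3\delta_y)$, and its slots are attached according to $\pi_y$. Put

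$$m'=\Bigl\lfloor\sum_ym_y(1-3\delta_y)\Bigr\rfloor.$$

By (5.3), $\sum_ym_y\delta_y\le N|Y|=O(n/L^2)$. So (5.1) gives $m'\ge c^*n-O(n/L^2)$.

By Bernstein's inequality, with probability $1-O(1/n)$ no type $y$ occurs more than $m_y$ times among the first $m'$ edges. On that event these edges can be coupled with a subhypergraph of $H$. Peelability passes to subhypergraphs.

By (5.2), $\pi_y(v)\le C/m_y$. So the expected number of the first $m'$ edges that repeat a vertex is $O(|Y|)$. By Markov's inequality, this number is at most $n/L^2$ with probability $1-O(L^{-2})$.

Let $\mu_n$ be the law of the vertex set of one edge, conditioned on its $k$ vertices being distinct. The first $m'-\lceil n/L^2\rceil$ edges without a repeated vertex are independent samples from $\mu_n$. They form a peelable hypergraph with probability at least $1-n^{-1/5+o(1)}$, and their number is at least $c^*n-Cn^{3/5}(\ln n)^{4/5}$. This proves Theorem 3.

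NOTE. The constants in this proof are not optimized. We make no claim about the sizes at which the lens would outperform the chains used in practice, such as those in [9].
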